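\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\H{\mathbb H}
\def\St{\mathcal S}
\def\W{\mathcal W}
\def\K{\mathcal K}
\def\re{\mathop{\mathrm{Re}}}
\def\im{\mathop{\mathrm{Im}}}
\def\diag{\mathop{\mathrm{diag}}}
\def\Sp{\mathrm{Sp}(1,1)}
\def\ii{\mathbf{i}}
\def\jj{\mathbf{j}}
\def\kk{\mathbf{k}}
\def\M{M\"obius }

\begin{document}

\title{\bf Classification of Coordinate Systems\\ with Circular Coordinate Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study coordinate systems in three-dimensional space in which every coordinate line is a circle or a straight line. Orthogonality is not assumed. We prove that an analytic system of this kind, with no coordinate family consisting of spheres or planes, is locally \M equivalent to a system given by one of seven algebraic formulas. The first formula is the trilinear quaternionic fraction, which includes the Dupin cyclidic cubes. The result extends the Skopenkov--Krasauskas theorem on two circles through each point from surfaces to volumes.
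\end{abstract}

{\em Keywords:} {\small circular coordinate system, Dupin cyclidic cube, Darboux cyclide, quaternions}

\section{Introduction}

Suppose that a domain in $\R^3$ has curvilinear coordinates whose coordinate lines all lie on circles or straight lines. We call this a \emph{circular system}. It divides the domain into arbitrarily fine hexahedra with circular edges. The aim of this paper is to find all circular systems that are \emph{non-spherical}, i.e., have no family of coordinate surfaces made of spheres or planes. This restriction is necessary for a list with finitely many parameters, because any three transversal families of spheres form a circular system.

The orthogonal case is well understood. The coordinate surfaces are then Dupin cyclides. Such systems were studied in \cite{BH,Sze}, and Menjanahary, Hoxhaj and Krasauskas \cite{MHK} classified them using trilinear quaternionic formulas.

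Without orthogonality, even the two-dimensional question, which goes back to Darboux, stayed open for a long time. Building on work of Schicho \cite{Sch}, Skopenkov and Krasauskas \cite{SK} proved that a surface with two circles through each point is a Darboux cyclide, or a \M image of a sum or a quaternionic product of two circles. Refinements are given in \cite{Lub,FLS}. These results describe each coordinate surface of a circular system separately. They do not say how three families of such surfaces can fit together, and we know of no earlier answer to that question.

We find seven types, listed in Section~\ref{sec:systems}. Four are rational. Besides the trilinear fractions, they include the maps
\[
F(s,t,u)=c^*\bigl(K+\diag(s\ii,t\ii,u\ii)\bigr)^{-1}c,
\]
where $K$ is any skew-Hermitian quaternionic $3\times3$ matrix and $c\in\H^3$. Two further types involve one square root. The last is an exceptional family with two parameters, in which two families of coordinate surfaces are ellipsoids.

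Section~\ref{sec:preliminaries} quotes the results on surfaces that we use and divides nets of circles into three kinds. Section~\ref{sec:systems} introduces the seven types. Sections~\ref{sec:BB}--\ref{sec:DD} treat the possible combinations of the three kinds. The classification, Theorem~\ref{th:main}, is assembled in Section~\ref{sec:general}, together with a consequence for Pythagorean $5$-tuples of polynomials in three variables. Section~\ref{sec:conclusions} states what remains open.

\section{Preliminaries}
\label{sec:preliminaries}

All maps are real analytic and all statements are local: we freely pass to a smaller rectangle or box. A polynomial is called linear, bilinear or trilinear if it has degree at most one in each of its variables. Following \cite{MHK}, an \emph{M-circle} is a circle or a line, and an \emph{M-sphere} is a sphere or a plane.

\subsection{Two models of \M geometry}

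Identify $\R^3$ with $\im\H$. Let $V$ be the five-dimensional space of triples $X=(\xi_0,\xi,\xi_\infty)\in\R\oplus\R^3\oplus\R$ with the Lorentzian form
\[
|X|^2=\langle X,X\rangle=|\xi|^2-\xi_0\xi_\infty .
\]
A point $p\in\R^3$ corresponds to the null line through $(1,p,|p|^2)$, and $\infty$ to the line through $(0,0,1)$. An M-sphere spans a hyperplane of $V$. An M-circle spans a subspace $\Pi$ of signature $(2,1)$. The non-zero null vectors of $\Pi^\perp\otimes\C$ are its \emph{isotropic normals}; they form two conjugate complex lines.

The second model is the right $\H$-space $\H^2$ with the Hermitian Study form
\[
\St(\psi,\psi')=\bar UW'+\bar WU',\qquad \psi=(U,W)^T,\quad \psi'=(U',W')^T.
\]
A non-zero null vector $\psi$ is a \emph{lift} of the point $UW^{-1}\in\R^3\cup\{\infty\}$. The isometry group $\Sp$ of $\St$ doubly covers the identity component of $\mathrm O(V)$. We write this covering as $g\mapsto\hat g$. In an orthogonal basis with $\St(\psi,\psi)=\pm(|U|^2-|W|^2)$, the fraction $UW^{-1}$ identifies $\R^3\cup\{\infty\}$ conformally with the group $S^3$ of unit quaternions.

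A \emph{projective parameter} on an M-circle is one obtained from $s\mapsto s\ii$ by a \M transformation. In such a parameter the M-circle is represented by a quadratic polynomial in $V$, and it has a linear lift $\psi_0+s\psi_1$ with independent $\psi_0,\psi_1\in\H^2$.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(i)] The linear lift is unique up to a constant right factor.
\item[(ii)] Suppose that each variable of a map is a projective parameter on all its coordinate M-circles. Then the map is represented by a $V$-valued polynomial of degree two in each variable. The same holds, with degree one, for maps to a projective space whose coordinate lines are projectively parametrized straight lines.
\end{itemize}
\end{lemma}
\begin{proof}
(i) If $(\psi_0+s\psi_1)w(s)$ is linear, then $w$ and $sw$ are both linear. Hence $w$ is constant.

(ii) A point of a circle or line is a rational function of three other points on it and of their cross-ratio. Applying this to one variable after another shows that the map is rational. A representation by coprime polynomials stays coprime on a general coordinate line, which gives the degrees.
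\end{proof}

\subsection{Nets of M-circles}

\begin{definition}
A \emph{net} is an immersion $F(s,t)$ of a rectangle whose coordinate lines lie on M-circles. Those along which $s$ varies are the \emph{$s$-circles}. A net is \emph{spherical} if it lies on an M-sphere. It is \emph{projective} if, after separate changes of $s$ and $t$, these variables are projective parameters on all $s$-circles and all $t$-circles respectively.
\end{definition}

We use the following known results.

\begin{theorem}\label{th:known}
\begin{itemize}
\item[(i)] A non-spherical net lies on an algebraic surface that contains at most six M-circles through a general point.
\item[(ii)] A non-constant map to $S^4=\H\cup\{\infty\}$, given in homogeneous coordinates by real polynomials of degree at most two in each of $s,t$, is a \M image of a map $A^{-1}BC^{-1}$, where $A,B,C$ and $AC$ are bilinear quaternionic polynomials.
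\end{itemize}
\end{theorem}
\begin{proof}
For (i) see \cite[Theorem~1.1]{SK} together with \cite[Theorem~1]{Lub} or \cite[Theorem~2(a)]{FLS}. Part (ii) is \cite[Theorem~1.3]{SK}, followed by stereographic projection.
\end{proof}

We need normal forms that keep track of the two given families of circles.

\begin{definition}\label{def:kinds}
A net is called
\begin{itemize}
\item[(B)] \emph{bilinear}, if it has a bilinear lift $\psi(s,t)$;
\item[(T)] \emph{translational}, if it has a lift
\begin{equation}\label{eq:T}
\psi=m_1x+m_2y+m_3,\qquad x=(s-a)^{-1},\quad y=(t-b)^{-1},
\end{equation}
with $m_1,m_2,m_3\in\H^2$, $a,b\in\H$ and $ab\ne ba$;
\item[(D)] \emph{double}, if it is represented in $V$ by
\begin{equation}\label{eq:D}
X=Y(s,t)+h\sigma,\qquad h^2=q(s,t)=-|Y|^2/|\sigma|^2,
\end{equation}
where $|\sigma|^2\neq0$, the four coefficients of the bilinear polynomial $Y$ form a basis of $\sigma^\perp$, and $q$ is not a product $q_1(s)q_2(t)$.
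\end{itemize}
In each case separate changes of $s$ and $t$ are allowed.
\end{definition}

The forms (B) and (T) are preserved by real projective changes of $s$ and $t$. In \eqref{eq:T} the quaternions $a,b$ are not real. Hence the differences of the values of $x$ span the real plane $\R+\R a$, and those of $y$ span $\R+\R b$. The point of $\mathbb P(V)$ given by $\sigma$ in \eqref{eq:D} is the \emph{vertex} of the net. It is the intersection of the spans of all its coordinate circles.

\begin{lemma}\label{lem:BT}
Every projective net is bilinear or translational.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic} and Theorem~\ref{th:known}(ii), $F=\mu(A^{-1}BC^{-1})$ for a \M transformation $\mu$ of $S^4$. Conjugation preserves the class of expressions $A^{-1}BC^{-1}$. So we may assume that $\mu$ preserves orientation, i.e., acts linearly on $\H^2$.

If $A$ is constant, then $F$ is bilinear. If $C$ is constant, the same applies to $\bar F=-F$. Otherwise we may assume $A=s-a'$ and $C=t-b'$. Division with remainder gives $B=b_0+b_1C+Ab_2+Ab_3C$ with constant $b_i$. If $b_0=0$, then $A^{-1}BC^{-1}$ is a sum $p(s)+r(t)$. If $b_0\ne0$, it differs by a constant from the product
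\[
p(s)r(t)=(A^{-1}b_0+b_2)(C^{-1}+b_0^{-1}b_1).
\]
Thus $F$ has a lift that is a constant linear image of $(p+r,1)^T$ or of $(p,r^{-1})^T$. The functions $p,r,r^{-1}$ are linear fractions. After a projective change of its variable, a linear fraction has the form $c+d(s-a)^{-1}$. This gives \eqref{eq:T} for some $a,b$. If $ab=ba$, then $\psi\,(s-a)(t-b)$ is bilinear.
\end{proof}

In the next proof, the first case follows the method of Schicho \cite{Sch}, and the second is classical; cf.\ \cite[p.~296]{Coo}.

\begin{lemma}\label{lem:PD}
Every non-spherical net is projective or double.
\end{lemma}
\begin{proof}
Let $\Pi(t)$ and $\Pi'(s)$ be the spans of the $s$-circle and the $t$-circle through $F(s,t)$. They are distinct, and both contain a vector $X(s,t)$ representing this point.

\emph{Case 1: $\dim(\Pi\cap\Pi')=1$ in general.} Let $Z\subset\C P^4$ be the Zariski closure of the net, and let $\tilde Z$ be a resolution of $Z$ defined over $\R$. By Theorem~\ref{th:known}(i), the real circles on $Z$ form a semialgebraic set of dimension one. Hence the two families of coordinate circles have irreducible algebraic curves $\Gamma_1,\Gamma_2$ as their Zariski closures.

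A general real member of $\Gamma_i$ lifts to a smooth rational curve $C\subset\tilde Z$ with $C^2\ge0$. Its normal bundle has no first cohomology, so the Hilbert scheme is smooth of dimension $C^2+1$ at the real point $C$. If $C^2>0$, the nearby real points would give a two-parameter family of circles on $Z$. Therefore $C^2=0$, and exactly one member of $\Gamma_i$ passes through a general point of $Z$.

General members of $\Gamma_1$ and $\Gamma_2$ have exactly one common point. So intersection defines a birational map $\Gamma_1\times\Gamma_2\dashrightarrow Z$. The correspondence that one family induces between two general circles of the other is thus birational, hence projective. By continuity the net is projective.

\emph{Case 2: $\dim(\Pi\cap\Pi')=2$ everywhere.} In $\mathbb P(V)$ every line $\Pi(t)^\perp$ meets every line $\Pi'(s)^\perp$. Suppose that the lines $\Pi(t)^\perp$ meet pairwise. They have no common point, because the net is non-spherical. So they lie in a plane, and this plane also contains all the $\Pi'(s)^\perp$. Then $\Pi\cap\Pi'$ is constant, which is impossible.

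Hence general lines of each family are skew, and the two families belong to the two rulings of a smooth quadric in a hyperplane $\sigma^\perp$. Dually, all $\Pi$ and $\Pi'$ contain $\sigma$ and project to the two rulings of a quadric in $\mathbb P(V/\R\sigma)$. Taking projective parameters of these rulings as $s,t$, we get $X=Y(s,t)+h\sigma$ with $Y$ bilinear.

If $\sigma$ is null, move it to $\infty$. Then $F$ is a bilinear fraction with real denominator, so it is projective. Otherwise choose $Y\perp\sigma$, so that $h^2=q$ as in \eqref{eq:D}. If $q=q_1(s)q_2(t)$, every $s$-circle is a linear image of the same conic $(1,s,\sqrt{|q_1(s)|})$. The same holds for the $t$-circles, so the net is projective. If $q$ is not such a product, the net is double.
\end{proof}

On a complexified $s$-circle of a double net \eqref{eq:D}, the coordinate $s$ is a rational function of degree two. It is the quotient map for the reflection in $\sigma$, and its two branch points are the roots of $q(\cdot,t)$ in $\C P^1$.

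\begin{lemma}\label{lem:rigid}
On a double net \eqref{eq:D}, let $f$ be a function that is independent of $t$ and rational on every $s$-circle. Then $f$ is a rational function of $s$. The same holds with $s$ and $t$ interchanged.
\end{lemma}
\begin{proof}
For every $t$, the germ $f(s)$ lies in the field $\C(s,\sqrt{q(s,t)})$. Since $q$ is not a product, the pair of branch points varies with $t$. Two distinct quadratic extensions of $\C(s)$ intersect in $\C(s)$.
\end{proof}

In particular such an $f$ has even degree on the circles. Hence a double net is never projective.

\section{Circular systems}
\label{sec:systems}

\begin{definition}
A \emph{circular system} is a local diffeomorphism $F(s,t,u)$ from a box to $\R^3\cup\{\infty\}$ whose coordinate lines lie on M-circles. Fixing $u$ gives the family of \emph{$st$-nets}; the $su$-nets and $tu$-nets are defined likewise. The system is \emph{non-spherical} if none of the three families consists entirely of spherical nets. It is \emph{projective} if all its nets are projective.

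Two systems are \emph{equivalent} if, on smaller boxes, they differ by a \M transformation, a permutation of the variables and separate changes of the variables.
\end{definition}

The seven types are the following.

\begin{itemize}
\item[(I)] \emph{Trilinear systems:} $F=UW^{-1}$, where $U,W\in\H[s,t,u]$ are trilinear and $\re(\bar UW)=0$.

\item[(II)] \emph{Pencils of translational nets:} $F$ has the lift
\[
\psi=m_1(u)(s-a)^{-1}+m_2(u)(t-b)^{-1}+m_3(u),
\]
where $a,b\in\H$, $ab\ne ba$, the $m_i(u)\in\H^2$ are linear in $u$, and $\St(\psi,\psi)=0$.

\item[(III)] \emph{Translated nets:} $F=\Sigma(s,t)+\gamma(u)$ in $\R^3$, or $F=\Sigma(s,t)\gamma(u)$ in $S^3$, where $\Sigma$ is a bilinear or translational net and $\gamma$ is an M-circle.

\item[(IV)] \emph{Matrix systems:}
\[
F=c^*\bigl(K+\diag(s\ii,t\ii,u\ii)\bigr)^{-1}c,\qquad c\in\H^3,\quad K=-K^*\in\H^{3\times3}.
\]

\item[(V)] \emph{Deformed cyclides:} $F$ is represented by
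\[
X=G(u)\,\bigl(1,s,t,st,\sqrt{q(s,t)}\bigr)^T,
\]
where the polynomials $q$ and $G(u)\colon\R^5\to V$ have degree at most two in each variable, and $|X|^2=0$.

\item[(VI)] \emph{Geodesic systems:}
\[
F=\frac{\im Y}{\re Y+\sqrt{(\re Y)^2+\varepsilon|\im Y|^2}},
\]
where $Y\in\H[s,t,u]$ is trilinear and $\varepsilon=\pm1$. The coordinate lines are geodesics of spherical or hyperbolic space.

\item[(VII)] \emph{Exceptional systems:} for real $\lambda,\mu\ne0$,
\[
F=\Bigl(s+\sqrt{u-(1+\mu^2)t^2},\ \ t+\sqrt{1-u-(1+\lambda^2)s^2},\ \ \lambda s+\mu t\Bigr).
\]
\end{itemize}

\begin{lemma}\label{lem:converse}
Each of these formulas defines a circular system on any box where it is a real local diffeomorphism.
\end{lemma}
\begin{proof}
In (I)--(IV), $F$ is a quaternionic linear fraction in each variable separately. For (IV) this holds because each variable occurs in just one matrix entry; the values are imaginary because the matrix is skew-Hermitian. In (V) and (VI), each coordinate line spans a subspace of $V$ of dimension at most three.

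In (VII), the $s$-lines and the $t$-lines are circles of radii $\sqrt{1-u}$ and $\sqrt u$ in vertical planes. The $u$-lines are horizontal circles with centers $(s,t,\lambda s+\mu t)$.
\end{proof}

\begin{remark}
The identities required in (I), (II) and (V) are finite systems of algebraic equations for the coefficients. In (I) they are solved as follows. In $S^3$ the formula reads $F=PR^{-1}$ with $|P|^2=|R|^2$. Regard $P,R$ as linear maps on the space $\R^8$ of trilinear monomials. The quadratic forms on $\R^8$ that vanish on $(1,s)\otimes(1,t)\otimes(1,u)$ form a space of dimension $36-27=9$. Choose one with at most four positive and at most four negative squares, and write it as $|P|^2-|R|^2$.
\end{remark}

\begin{example}\label{ex:examples}
The Dupin cyclidic systems of \cite{MHK} have type (I). Let $\alpha,\beta,\gamma$ be general circles and let $w$ be a general vector. Then $(1+u)\alpha(s)+(2-u)\beta(t)+uw$ has type (II). Translating the meridians and parallels of a torus along $\gamma$ gives type (III). The sum $\alpha(s)+\beta(t)+\gamma(u)$ is the case of (IV) with $K$ diagonal.

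An example of type (V) is
\[
F=\bigl(s+t\cos\theta,\ t\sin\theta,\ \sqrt{1-s^2+st-t^2}\bigr),\qquad u=\tan(\theta/2).
\]
Its $st$-nets are the positions of the classical movable model of an ellipsoid built from its circular sections \cite{HCV}. Its $tu$-nets lie on tori, and its $su$-nets are sums of two circles. So all three kinds of nets can occur in one system.
\end{example}

In a projective system, each variable can be made a projective parameter on all its coordinate circles at once. We do this in the next two sections.

\section{Two families of bilinear nets}
\label{sec:BB}

Let $\psi(s,t)$ be a lift of a projective net. Choose nowhere vanishing quaternionic functions $w_1,w_2$ such that $\psi w_1$ is linear in $s$ and $\psi w_2$ is linear in $t$. Put
\[
\W(\psi)=\{f(s,t)\in\H : \ fw_1\text{ is linear in }s,\ fw_2\text{ is linear in }t\}.
\]
By Lemma~\ref{lem:basic}(i), this left $\H$-space does not depend on the choice of $w_1,w_2$. Its dimension depends only on the net.

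\begin{lemma}\label{lem:W}
If $\psi$ is bilinear, then $\W(\psi)$ consists of the bilinear polynomials. If $\psi$ has the form \eqref{eq:T}, then $\W(\psi)=\H x+\H y+\H$. In particular, no net is both bilinear and translational.
\end{lemma}
\begin{proof}
In the first case take $w_1=w_2=1$. In the second take $w_1=s-a$ and $w_2=t-b$. Then $f\in\W(\psi)$ means that $f=A(t)+B(t)x(s)$ and that $f(s,\cdot)\in\H+\H y$ for every $s$.

Taking differences in $s$ shows that $B(t)$ and $B(t)a$ both belong to $\H+\H y$. Write $B=B_0+B_1y$. If $B_1\ne0$, then $ya=c+dy$ for constants $c,d$. Differences in $t$ now give $y'a=dy'$ for all $y'\in\R+\R b$. Hence $d=a$ and $ba=ab$, a contradiction. So $B$ is constant and $A\in\H+\H y$.
\end{proof}

\begin{theorem}\label{th:BB}
Suppose that the $su$-nets and $tu$-nets of a projective system are bilinear. Then the system has type {\rm(I)} if an $st$-net is bilinear, and type {\rm(II)} if an $st$-net is translational.
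\end{theorem}
\begin{proof}
Assume that the given $st$-net is $u=0$, and let $\psi_0(s,t)$ be its lift from Definition~\ref{def:kinds}. The system has a unique lift of the form $\psi=\psi_0(s,t)+u\psi_1(s,t)$.

Fix $t$. By Lemma~\ref{lem:basic}(i), a bilinear lift of the $su$-net equals $\psi w_1$ with $w_1$ independent of $u$. So both $\psi_0w_1$ and $\psi_1w_1$ are linear in $s$. The same argument applies to the $tu$-nets. Hence the entries of $\psi_1$ belong to $\W(\psi_0)$, and Lemma~\ref{lem:W} gives the result.
\end{proof}

\section{Two families of translational nets}
\label{sec:TT}

A translational net is swept out by a circle under a \M motion. We will show that the motions in two coordinate directions combine into a single motion with two parameters. The possible obstruction is a rotation about the moving circle. Part (ii) of the next lemma excludes it.

\begin{lemma}\label{lem:motion}
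Consider a translational net \eqref{eq:T}. Fix $s_0$ and put $\delta(s)=(s-a)(s-\bar a)$. There is a row vector $k$ such that the matrices
\begin{equation}\label{eq:motion}
g(s)=I+m_1\bigl(x(s)-x(s_0)\bigr)k
\end{equation}
have the following properties:
\begin{itemize}
\item[(i)] $g(s)\in\Sp$ and $g(s)\psi(s_0,t)=\psi(s,t)$;
\item[(ii)] if $n$ is an isotropic normal of the circle $s=s_0$, then $\delta(s)\hat g(s)n$ is a polynomial in $s$ without complex zeros.
\end{itemize}
\end{lemma}
\begin{proof}
Take differences of the identity $\St(\psi,\psi)=0$ in both $s$ and $t$. We get $\re(\bar x'\St(m_1,m_2)y')=0$ for all $x'\in\R+\R a$ and $y'\in\R+\R b$. Since $1,a,b,ba$ span $\H$, it follows that $\St(m_1,m_2)=0$. Both vectors are non-zero, so there are two cases. In each of them $\hat g(s)$ will be defined and invertible for all complex $s$ with $\delta(s)\ne0$. Zeros in (ii) then have to be excluded only at a root $s_1\in\C\setminus\R$ of $\delta$.

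\emph{Dependent $m_1,m_2$.} Then $m_1$ is null. Take $m_1=(1,0)^T$, and let $W\ne0$ be the second entry of $m_3$. The net is a sum $\alpha(s)+\beta(t)$ of two circles in $\R^3$, where $\alpha=xW^{-1}+\mathrm{const}$. Neither circle passes through $\infty$. For $k=(0,W^{-1})$, the matrix \eqref{eq:motion} is the translation by $\alpha(s)-\alpha(s_0)$, and (i) holds.

An isotropic normal $(\xi_0,\xi,\xi_\infty)$ of $\beta$ has $\xi_0\ne0$. Its translate by $\alpha$, multiplied by $\delta$, is the polynomial
\[
\delta\cdot\bigl(\xi_0,\ \xi+\xi_0\alpha,\ \xi_\infty+2\langle\alpha,\xi\rangle+\xi_0|\alpha|^2\bigr).
\]
At $s_1$ the middle entry is $\xi_0(s_1-\bar a)W^{-1}$, a non-zero element of $\H\otimes\C$.

\emph{Independent $m_1,m_2$.} They form an orthogonal basis, and
\[
\psi=m_1(x+c_1)+m_2(y+c_2).
\]
The null condition makes $r_1=|x+c_1|$ and $r_2=|y+c_2|$ constant. So the net is a product $\alpha(s)\beta(t)$ in $S^3$, with $\alpha=(x+c_1)/r_1$ and $\beta=\overline{(y+c_2)}/r_2$. Define $k$ by $km_1=(x(s_0)+c_1)^{-1}$ and $km_2=0$. Then \eqref{eq:motion} is left multiplication by $\alpha(s)\alpha(s_0)^{-1}$, and (i) holds.

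In this model $V=\R\oplus\H$ with the form $\nu\bar\nu-\nu_0^2$. We extend this form, quaternionic conjugation and $\re$ to the complexification $\C$-linearly. If $(\nu_0,\nu)$ is an isotropic normal of $\beta$, the polynomial in (ii) is $(\delta\nu_0,\delta\alpha\nu)$. Suppose it vanishes at $s_1$, that is, $\bar a\nu=s_1\nu$. Since $s_1^2\ne|a|^2$, taking norms gives $\nu\bar\nu=0$, and hence $\nu_0=0$.

Now $\nu$ is orthogonal to all $\beta(t)$, and therefore to $1$ and $b$. Also $\langle a,\nu\rangle=\re(\bar a\nu)=s_1\re\nu=0$. Since $1,a,b$ are independent, $\nu$ is a complex multiple of a real vector. As $\nu$ is null, $\nu=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:flat}
Suppose that the $su$-nets and $tu$-nets of a projective system are translational. Then there is an analytic map $g(s,t)\in\Sp$ with $g(s_0,t_0)=I$ that takes $F(s_0,t_0,u)$ to $F(s,t,u)$ for all $u$. For each $t$, the motion $g(s,t)g(s_0,t)^{-1}$ has the form \eqref{eq:motion}, and the same holds with $s$ and $t$ interchanged.
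\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}, the system is represented by $X=X_0+uX_1+u^2X_2$ with polynomials $X_i(s,t)$. Put $\Delta=|X_1|^2$. Since $|X|^2=0$, the only non-zero entries of the Gram matrix of the $X_i$ are $\Delta$ and $\langle X_0,X_2\rangle=-\Delta/2$.

Let $g_t(s)$ be the motion given by Lemma~\ref{lem:motion} for the $su$-net at $t$. Then
\begin{equation}\label{eq:transport}
X_i(s,t)=\rho_t(s)\,\hat g_t(s)X_i(s_0,t),\qquad i=0,1,2,
\end{equation}
for a rational function $\rho_t$. So for general $t$, the polynomial $\Delta(\cdot,t)$ is a constant times a square. The same holds in the other variable. Hence every irreducible factor of $\Delta$ has even multiplicity, and $\Delta$ is a square in $\C[s,t]$.

The discriminant of the plane $\{X_0,X_1,X_2\}^\perp$ over $\C(s,t)$ is therefore a square. So this plane contains a non-zero null vector $n(s,t)$, which we choose with coprime polynomial entries. It has only finitely many zeros in $\C^2$. Shrink the rectangle so that $\Delta>0$ and no complexified coordinate line of the rectangle contains a zero of $n$.

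Fix $t$. The polynomials $n(s,t)$ and $\delta_t(s)\hat g_t(s)n(s_0,t)$ are isotropic normals of the same $u$-circle. They are proportional at $s_0$, and hence for all $s$. By Lemma~\ref{lem:motion}(ii) and our choice of rectangle, neither has a complex zero. So their ratio is the positive constant $1/\delta_t(s_0)$.

Write $n=n_1+\mathrm in_2$ with real $n_1,n_2$, and consider the frame
\[
\Phi(s,t)=\Bigl(\frac{X_0}{\sqrt\Delta},\ \frac{X_1}{\sqrt\Delta},\ \frac{X_2}{\sqrt\Delta},\ \frac{n_1}{|n_1|},\ \frac{n_2}{|n_2|}\Bigr).
\]
Its Gram matrix is constant. By \eqref{eq:transport} and the previous paragraph, $\Phi(s,t)=\hat g_t(s)\Phi(s_0,t)$. The same frame satisfies the analogous equation in the $t$-direction. The lift of $\Phi(s,t)\Phi(s_0,t_0)^{-1}$ to $\Sp$ is the required map.
\end{proof}

We now replace the motion by its graph. This device, and the Schur complement it leads to, are familiar from characteristic functions of operators; see \cite{Ner}. Kummert's theorem \cite{Kum} is a related realization result for complex unitary functions of two variables.

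\begin{theorem}\label{th:TT}
A projective system whose $su$-nets and $tu$-nets are translational has type {\rm(III)} or {\rm(IV)}.
\end{theorem}
\begin{proof}
Put $\gamma(u)=F(s_0,t_0,u)$. Let $L(s,t)\subset\H^2\oplus\H^2$ be the graph of the matrix $g(s,t)$ from Lemma~\ref{lem:flat}. It is a two-dimensional totally isotropic subspace for the form $\Omega=(-\St)\oplus\St$.

For fixed $t$ we have $g(s,t)=g(s_0,t)+m(x(s)-x(s_0))k'$ with a column $m$ and a row $k'$. The subspaces $L(s,t)$ are then distinct for distinct $s$. They share one point $p_2(t)\in\H P^3$, which comes from $\ker k'$. Each of them is spanned by $p_2(t)$ and the vector
\begin{equation}\label{eq:linear}
\bigl(\eta,\,g(s,t)\eta\bigr)(s-a),\qquad\text{where } k'\eta=1,
\end{equation}
and this vector is linear in $s$. Fixing $s$ gives a point $p_1(s)$ in the same way. Both points depend continuously on their variables, being intersections of two graphs.

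Suppose that $p_1(s)=p_2(t)$ for all $s,t$. This point is then constant, so all $g(s,t)$ fix one non-zero vector of $\H^2$. The stabilizer of a null vector is the group of translations of $\R^3$. The stabilizer of a non-null vector is the group of left multiplications of $S^3$. Hence $F=\Sigma(s,t)+\gamma(u)$ or $F=\Sigma(s,t)\gamma(u)$. By Lemma~\ref{lem:BT} this is type (III).

Otherwise we shrink the rectangle, moving the base point if necessary, so that $p_1(s)$ and $p_2(t)$ span $L(s,t)$. Neither point is constant. Let $P_i$ be the $\H$-span of all values of $p_i$. These two subspaces are orthogonal and have dimension at least two. So both have dimension two, and $P_2=P_1^\perp$.

The rank of $\Omega$ on $P_1$ is not zero, since then $L=P_1$ would be constant. It is not one, since $P_1$ contains more than one null point. Hence $\H^4=P_1\oplus P_2$, and both summands have signature $(1,1)$. Projecting \eqref{eq:linear} to $P_1$ shows that $p_1(s)$ has a linear lift. So $p_1$ is an M-circle in the \M space of $P_1$, with projective parameter $s$. The same holds for $p_2$.

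Equip $P_1\oplus P_2\oplus\H^2\oplus\H^2$ with the form $(-\Omega)\oplus(-\Omega)\oplus(-\St)\oplus\St$. The subspace
\[
\Lambda=\{(v_1,v_2,v_3,v_4): v_1+v_2=(v_3,v_4)\}
\]
is four-dimensional and totally isotropic. For all $s,t,u$ it contains a non-zero vector whose components lie in the quaternionic lines $p_1(s)$, $p_2(t)$, $\gamma(u)$, $F(s,t,u)$.

Choose $u_0$ with $\gamma(u_0)\neq\infty$, and send $s_0,t_0,u_0$ to infinity by projective changes of the variables. In the first three summands choose coordinates $(U_i,W_i)$ in which the form is $\St$ and the three M-circles are $s\ii$, $t\ii$, $u\ii$. Keep the given coordinates in the fourth.

Consider a vector of $\Lambda$ with all $W_i=0$. Its part $(v_3,v_4)$ lies in $L(s_0,t_0)$, so $v_3=v_4$. But $v_3$ lies in $\gamma(u_0)$ and $v_4$ lies in $\infty$, so the whole vector is zero. Therefore $\Lambda$ is a graph $U=\tilde KW$, and isotropy means that $\tilde K$ is skew-Hermitian. Write
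\[
\tilde K=\begin{pmatrix}-K&c\\-c^*&e\end{pmatrix},\qquad D=\diag(s\ii,t\ii,u\ii),\qquad W'=(W_1,W_2,W_3)^T.
\]
The incidence described above reads $(K+D)W'=cW_4$ and $FW_4=eW_4-c^*W'$. Thus $F=e-c^*(K+D)^{-1}c$ for general $s,t,u$. This is equivalent to type (IV).
\end{proof}

\section{One family of double nets}
\label{sec:D}

\begin{theorem}\label{th:D}
If the $st$-nets of a circular system are double and the other nets are projective, then the system has type {\rm(V)}.
\end{theorem}
\begin{proof}
Choose $u$ to be a projective parameter on all $u$-circles. Choose $s,t$ so that the net $u=u_0$ has the form \eqref{eq:D}. The net at another value of $u$ has this form in variables $s'(s)$ and $t'(t)$, with a polynomial $q'$.

Because the $su$-nets are projective, the $u$-circles map each $s$-circle of the first net projectively onto an $s$-circle of the second. Hence $s'$ is a rational function of degree two on each $s$-circle of the first net. By Lemma~\ref{lem:rigid}, $s'$ is a linear fraction of $s$. The same holds for $t'$, so we may take $s'=s$ and $t'=t$.

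Corresponding circles now have the same branch points. So $q'/q$ depends neither on $s$ nor on $t$. Consequently the system is represented by
\[
G(u)Z(s,t),\qquad Z=(1,s,t,st,\sqrt q)^T,
\]
with invertible matrices $G(u)$.

Up to a scalar, $G(u)$ is determined by the images of six points of the net in general position. These images are rational in $u$. We may therefore assume that the entries of $G$ are coprime polynomials, of maximal degree $d$.

The vectors $Z(s,t)$ span $\R^5$. So a general one avoids the kernel of the leading coefficient of $G$, and also the kernels of $G$ at the finitely many complex roots of $\det G$. For such $Z$, the polynomial $G(u)Z$ has degree $d$ and no zeros. Since $u$ is a projective parameter on an M-circle, $d=2$.
\end{proof}

\section{Two families of double nets}
\label{sec:DD}

In this section the system is non-spherical, and its $su$-nets and $tu$-nets are double. Let $\sigma(s)$ be the vertex of the $tu$-net at $s$, and let $\tau(t)$ be the vertex of the $su$-net at $t$. Both lie in the span $\Pi(s,t)$ of the common $u$-circle of these two nets.

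\begin{lemma}\label{lem:separate}
Suppose that the points $\sigma(s)$ and $\tau(t)$ are distinct. After separate changes of $s$ and $t$, the system is represented by
\begin{equation}\label{eq:separate}
X=Y(s,t)+h_1(t,u)\,\sigma(s)+h_2(s,u)\,\tau(t).
\end{equation}
Here $Y$ is bilinear, $\sigma$ and $\tau$ are linear and each spans a plane of $V$, and $Y,\sigma,\tau$ are mutually orthogonal.
\end{lemma}
\begin{proof}
In the normal form \eqref{eq:D} of the $su$-nets, the variable $u$ is replaced by a coordinate $z(t,u)$. In that of the $tu$-nets it is replaced by a coordinate $w(s,u)$. The normal forms can be chosen to depend analytically on the remaining variable. On every $u$-circle, $z$ and $w$ are the quotient maps for the reflections $\iota_\tau$ in $\tau(t)$ and $\iota_\sigma$ in $\sigma(s)$ respectively.

Let $\mathcal M$ be the field of meromorphic functions of $(s,t)$. Let $\K$ be the field generated over $\mathcal M$ by the coordinates of $F$. Its elements are rational on the $u$-circles, and both reflections act on it. Their fixed fields are $\mathcal M(z)$ and $\mathcal M(w)$. Differentiating the normal form of the $tu$-nets shows that $\partial_t$ preserves $\K$.

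The function $\partial_tz\in\K$ does not depend on $s$. By Lemma~\ref{lem:rigid} it is rational in $z$ on each $su$-net, so it is invariant under $\iota_\tau$. Hence the derivations $\partial_t$ and $\iota_\tau\partial_t\iota_\tau$ agree on $\mathcal M(z)$, and therefore on its quadratic extension $\K$. In particular,
\[
\partial_t(\iota_\tau w)=\iota_\tau(\partial_tw)=0.
\]
Apply Lemma~\ref{lem:rigid} again, now to the $tu$-nets. It gives $\iota_\tau w=\varphi_s(w)$, where $\varphi_s$ is a linear fraction independent of $t$. So $\iota_\tau$ preserves the fixed field of $\iota_\sigma$ on each $u$-circle, and the two reflections commute. Since they are distinct, $\sigma(s)\perp\tau(t)$.

Let $Y(s,t)$ be the point of $\mathbb P(\Pi(s,t))$ orthogonal to $\sigma(s)$ and $\tau(t)$. Fix $s$, and write the $tu$-net as $Y'(t',w)+h\sigma$ with $Y'$ bilinear. Then $w$ is a projective coordinate on the line $\mathbb P(\Pi\cap\sigma^\perp)$. On this line the reflection in $\tau$ acts by $\varphi_s$, and its fixed points are $Y$ and $\tau$. Hence, as projective points,
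\begin{equation}\label{eq:fixed}
Y(s,t)=Y'(t',w_0),\qquad \tau(t)=Y'(t',w_1),
\end{equation}
where $w_0,w_1$ are the fixed points of $\varphi_s$.

Thus $\tau$ runs along a straight line. Take $t$ to be a projective parameter on this line, and represent $\tau$ by a linear polynomial. By \eqref{eq:fixed}, $t$ is also a projective parameter on each line $Y(s,\cdot)$. The same argument applies to $\sigma$ and $s$. By Lemma~\ref{lem:basic}(ii), $Y$ has a bilinear representative.

Write $X=Y+h_1\sigma+h_2\tau$. For fixed $s$ we may take $t'=t$. The two sides of each equation in \eqref{eq:fixed} are then linear in $t$, so they differ by factors independent of $t$. Therefore $h_2$ depends only on $s$ and $w$, that is, on $s$ and $u$. Symmetrically, $h_1$ depends only on $t$ and $u$.
\end{proof}

\begin{theorem}\label{th:DD}
A non-spherical system with two families of double nets has type {\rm(VI)} or {\rm(VII)}.
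\end{theorem}
\begin{proof}
Suppose first that $\sigma(s)=\tau(t)$ for all $s,t$. This is then a constant non-null point $\sigma$, which lies in the span of every coordinate circle. Projection from $\sigma$ to $\mathbb P(\sigma^\perp)$ takes these circles to straight lines. By Case 2 of Lemma~\ref{lem:PD}, it takes every non-spherical coordinate net to the two rulings of a smooth quadric. One ruling induces projective correspondences between the lines of the other. So by Lemma~\ref{lem:basic}(ii) the projected system is a trilinear map $Y(s,t,u)$. Now $X=Y+h\sigma$ with $h^2=-|Y|^2/|\sigma|^2$. Stereographic projection gives (VI), with $\varepsilon=1$ if $|\sigma|^2<0$ and $\varepsilon=-1$ if $|\sigma|^2>0$.

Otherwise Lemma~\ref{lem:separate} applies on a smaller box. The equation $|X|^2=0$ becomes
\begin{equation}\label{eq:null}
\frac{|Y(s,t)|^2}{|\sigma(s)|^2|\tau(t)|^2}+\frac{h_1(t,u)^2}{|\tau(t)|^2}+\frac{h_2(s,u)^2}{|\sigma(s)|^2}=0 .
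\end{equation}
Fixing $u$, we see that the first term is a sum of a function of $s$ and a function of $t$. Hence
\begin{equation}\label{eq:split}
|Y|^2=A(s)|\tau(t)|^2+B(t)|\sigma(s)|^2
\end{equation}
for some polynomials $A,B$. Let $V_1,V_2$ be the mutually orthogonal planes spanned by $\sigma$ and $\tau$. We claim that both are degenerate.

Assume that $V_2$ is non-degenerate. Then $E=V_2^\perp\supset V_1$ is a non-degenerate three-dimensional space, so it has a cross product. Write $Y=Y_1+Y_2$ with $Y_1\in E$ and $Y_2\in V_2$. The $E$-valued linear polynomials in $s$ that are orthogonal to $\sigma(s)$ form a three-dimensional space. They are thus exactly the polynomials $k\times\sigma(s)$ with $k\in E$. Hence $Y_1=k(t)\times\sigma(s)$ with $k$ linear.

The form $|\tau(t)|^2$ has two distinct roots $t_\pm\in\C P^1$. At these roots $Y_2$ is orthogonal to the null vector $\tau$ of $V_2\otimes\C$, so $Y_2$ is null. Combine \eqref{eq:split} with Lagrange's identity
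\[
|k\times\sigma|^2=\pm\bigl(|k|^2|\sigma|^2-\langle k,\sigma\rangle^2\bigr).
\]
It follows that $\langle k(t_\pm),\cdot\rangle^2$ is a constant multiple of the quadratic form of $V_1$.

If $V_1$ is non-degenerate, this forces $k(t_\pm)\perp V_1$. Then $k(t)\perp V_1$ for all $t$, and so $Y_1\in V_1$. If $V_1$ has a radical $\R n$, it forces $k(t_\pm)\perp n$. Then $k(t)\in n^\perp\cap E=V_1$ for all $t$, and so $Y_1\in\R n\subset V_1$. In both cases $X$ lies in the hyperplane $V_1+V_2$. This is impossible for a local diffeomorphism. By symmetry, the claim is proved.

Orthogonal null vectors of $V$ are proportional, so $V_1$ and $V_2$ have the same radical. Move it to $\infty$. After a rotation and projective changes of $s$ and $t$,
\[
\sigma=(0,\ii,2s),\qquad \tau=(0,\jj,2t).
\]
Write $Y=(\xi_0,\ \xi_1\ii+\xi_2\jj+\xi_3\kk,\ \xi_\infty)$. Orthogonality gives $\xi_1=s\xi_0$ and $\xi_2=t\xi_0$. Since $Y$ is bilinear, $\xi_0$ is constant. It is non-zero because $F\not\equiv\infty$, so we take $\xi_0=1$. Then
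\[
|Y|^2=s^2+t^2+\xi_3^2-\xi_\infty=A(s)+B(t).
\]
The coefficient of $s^2t^2$ shows that $\xi_3=\lambda s+\mu t+\mathrm{const}$. After a translation of $\R^3$ and the corresponding shifts of $s,t$, we get
\[
F=(s+h_1,\ t+h_2,\ \lambda s+\mu t),\qquad |Y|^2=(1+\lambda^2)s^2+(1+\mu^2)t^2-R
\]
for a constant $R$. Equation \eqref{eq:null} now reads
\[
\bigl(h_1^2+(1+\mu^2)t^2\bigr)+\bigl(h_2^2+(1+\lambda^2)s^2\bigr)=R.
\]
The first bracket is independent of $s$ and the second is independent of $t$. So both depend only on $u$. They are not constant, since $F$ depends on $u$. Scale to $R=1$, take the first bracket as the new variable $u$, and fix the signs of $h_1,h_2$ by reflections. This gives the formula (VII). If $\lambda\mu=0$, one family of nets would be planar, so $\lambda,\mu\ne0$.
\end{proof}

\section{General non-spherical circular systems}
\label{sec:general}

\begin{theorem}\label{th:main}
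Every non-spherical circular system is equivalent to a system of one of the types {\rm(I)--(VII)}. The kinds of its three families of nets determine the possible types as follows:
\begin{center}\rm
\begin{tabular}{|l|c|}
\hline
Families of nets & Type\\
\hline
three bilinear & I\\
two bilinear, one translational & II\\
at least two translational, none double & III or IV\\
exactly one double & V\\
at least two double & VI or VII\\
\hline
\end{tabular}
\end{center}
Every projective system, whether spherical or not, is equivalent to one of the types {\rm(I)--(IV)}. Conversely, every local diffeomorphism of the types {\rm(I)--(VII)} is a circular system.
\end{theorem}
\begin{proof}
First let the system be projective. It is rational by Lemma~\ref{lem:basic}, so in each family the bilinear nets correspond to a semialgebraic set of parameters. By Lemma~\ref{lem:BT}, on a smaller box each family is entirely bilinear or entirely translational. Two of the three families are of the same kind. We call their common variable $u$ and apply Theorem~\ref{th:BB} or Theorem~\ref{th:TT}.

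Now let the system be non-spherical. A net is spherical when certain $5\times5$ determinants vanish, and projective when certain cross-ratios agree. These are analytic conditions on the parameter of a family. So on a smaller box no net is spherical, and each family is entirely projective or entirely non-projective. Non-projective families are double by Lemma~\ref{lem:PD}. If there are none, the first paragraph applies. If there is one, we apply Theorem~\ref{th:D}. If there are two or three, we apply Theorem~\ref{th:DD}.

The converse is Lemma~\ref{lem:converse}.
\end{proof}

Every row of the table occurs, by Example~\ref{ex:examples} and formula (VII). The types may overlap: for instance, a sum of three circles belongs to both (III) and (IV).

\begin{corollary}
Up to equivalence, non-spherical circular systems depend on finitely many parameters, and each can be written using rational operations and at most two square roots.
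\end{corollary}

\begin{corollary}\label{cor:pyth}
Let $X_0,\dots,X_4\in\R[s,t,u]$ have degree at most two in each variable and satisfy
\[
X_1^2+X_2^2+X_3^2+X_4^2=X_0^2.
\]
Suppose that the map $(X_1,\dots,X_4)/X_0$ to $S^3$ has three-dimensional image. Then, up to a \M transformation, a permutation of the variables and projective changes of the variables, it has one of the forms {\rm(I)--(IV)}.
\end{corollary}
\begin{proof}
The quadric $S^3$ contains no real lines. So a non-constant real curve of degree at most two in it is a projectively parametrized circle. Hence the map is a projective system near a general point. The projective case of Theorem~\ref{th:main} uses only projective changes of the variables, and the resulting identity of rational maps holds everywhere.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

The non-spherical coordinate systems with circular coordinate lines fall into three groups:
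\begin{itemize}
\item types (I) and (II), which have a quaternionic lift that is a linear pencil of nets;
\item types (III) and (IV), which are swept out by one circle under a \M motion with two parameters;
\item types (V), (VI) and (VII), whose formulas involve square roots and which account for all systems with a family of double nets.
\end{itemize}
The Dupin cyclidic cubes of \cite{MHK} are the orthogonal members of type (I).

We have not classified the systems that are both spherical and non-projective. These can depend on arbitrary functions, as the rotation of an arbitrary planar net of circles shows. It also remains to describe the singular sets and degrees of the seven types, as was done in \cite{MHK} for the orthogonal case.

\end{document}
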